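\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\dimh}{\dim_{\mathcal{H}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Dimensions of finitely generated finitely constrained groups]{Hausdorff dimensions of topologically finitely generated finitely constrained groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite finitely constrained group of binary rooted tree automorphisms defined by patterns of size $d$ has Hausdorff dimension $k/2^{d-1}$, with $1 \leq k \leq 2^{d-1}$. We prove that, for $d \geq 7$ and $k \notin \{2,3,4,5\}$, some group with these parameters is topologically finitely generated if and only if $6 \leq k \leq 2^{d-1}-2$. The group can be chosen so that no smaller pattern size defines it. We also show that, for every prime $p$, a topologically finitely generated group of $p$-adic automorphisms defined by patterns of size $d \geq 2$ has dimension at most $1-p/p^{d-1}$. This bound is sharp for $d \geq 5$.
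\end{abstract}

\maketitle


\section{Introduction and main results}

The notion of a finitely constrained group, or group of finite type, is due to Grigorchuk~\cite{grigorchuk:unsolved}. Such a group $G_P$ consists of the rooted tree automorphisms that act, on the $d$ levels below each vertex, as elements of a given finite group $P$ of patterns of size $d$. We call the smallest pattern size that defines the group its \emph{depth}. On the binary tree, the Hausdorff dimension of $G_P$ is $k/2^{d-1}$ for an integer $k$ between $0$ and $2^{d-1}$, and $k=0$ precisely when $G_P$ is finite~\cite{bartholdi:rings,sunic:hausdorff}. Penland and \v{S}uni\'c~\cite{penland-s:maximal} proved that $G_P$ is never topologically finitely generated when $d \geq 2$ and $k=2^{d-1}-1$.

For every $d \geq 7$, we decide whether the same is true for each of the other values of $k$, apart from four.

\begin{theorem}\label{t:main}
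Let $d \geq 7$, $1 \leq k \leq 2^{d-1}$, and $k \notin \{2,3,4,5\}$. The following are equivalent.
\begin{enumerate}
\item Some topologically finitely generated, finitely constrained group of binary tree automorphisms is defined by patterns of size $d$ and has Hausdorff dimension $k/2^{d-1}$.

\item There is such a group of depth exactly $d$.

\item $6 \leq k \leq 2^{d-1}-2$.
\end{enumerate}
The same holds for $d=6$, provided that $k \neq 24$.
\end{theorem}

The proof relies on the next two results. The first extends a dimension by one binary digit. The second supplies the obstructions, and it is valid for all primes.

\begin{theorem}\label{t:append}
Let $H$ be an infinite, topologically finitely generated, finitely constrained group of binary tree automorphisms of depth $d$ and Hausdorff dimension $k/2^{d-1}$. For each $\varepsilon \in \{0,1\}$, the group $H$ is contained in a topologically finitely generated, finitely constrained group of depth $d+1$ and Hausdorff dimension $(2k+\varepsilon)/2^d$.
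\end{theorem}

\begin{theorem}\label{t:gap}
Let $p$ be a prime and let $H$ be an infinite, finitely constrained group of $p$-adic automorphisms, defined by patterns of size $d \geq 2$, of Hausdorff dimension $k/p^{d-1}$ in the group of all $p$-adic automorphisms. If $H$ is topologically finitely generated, then $2 \leq k \leq p^{d-1}-p$.
\end{theorem}

Binary patterns of size at most 4 were classified by computer by Bondarenko and Samoilovych~\cite{bondarenko-s}. The only infinite, topologically finitely generated groups in that range have $d=4$ and $k=5$, and one of them is the closure of the first Grigorchuk group~\cite{grigorchuk:jibg,grigorchuk:unsolved}. Radi~\cite{radi} extended such computations to the ternary tree. For general $d$, the value $k=2^{d-1}-3$ was realized by \v{S}uni\'c~\cite{sunic:hausdorff}, for $d \geq 4$. The value $k=2^{d-1}-2$ is realized, for $d \geq 5$, by closures of iterated monodromy groups of quadratic polynomials~\cite{bartholdi-n,pink} and by further examples of Penland~\cite{penland:nearly}. Penland has also announced an infinite family of examples of dimension below $1/2$~\cite{penland:small}. Thus the upper bound in Theorem~\ref{t:gap}, which for $p=2$ is the theorem of Penland and \v{S}uni\'c, is attained for $p=2$ and $d \geq 5$. For odd $p$ and $d \geq 4$ it is attained by the closures of the groups in~\cite{sunic:hausdorff}.

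Fari\~na-Asategui~\cite{farina} constructed regular branch groups of every dimension in $\mathbb{Z}[1/p] \cap (0,1]$ by prescribing the digits of the dimension one level at a time. His groups are not topologically finitely generated, and he asked which values survive under this additional requirement. By Theorem~\ref{t:main}, the answer for the binary tree is $\mathbb{Z}[1/2] \cap (0,1)$. For $d \geq 5$ we have not been able to decide the values $k=2,3,4,5$; see Remark~\ref{r:open}.

Section~\ref{s:background} contains the background. Theorem~\ref{t:append} is proved in Section~\ref{s:append}. It reduces the existence part of Theorem~\ref{t:main} to a short list of initial segments of binary expansions, and these are realized by three constructions, in Sections~\ref{s:radial}, \ref{s:delay}, and~\ref{s:half}. Theorem~\ref{t:gap} is proved in Subsection~\ref{s:gap} and Theorem~\ref{t:main} in Subsection~\ref{s:main-proof}.


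\section{Tree automorphisms, layers, and Hausdorff dimension}\label{s:background}

Except in Subsection~\ref{s:gap}, the tree is binary and all vector spaces are over $\F_2$.

\subsection{The group $G=\Aut(X^*)$ and flows on the tree}

We follow the notation of~\cite{penland-s:maximal}. Let $X=\{0,1\}=\F_2$, let $X^*$ be the tree of finite words, $X^n$ its level $n$, and $X^\omega$ the space of rays (infinite words). The group $G=\Aut(X^*)$ acts on the left, and $G(d)$ is the group that it induces on levels $0,\dots,d$. For a subgroup $H$ of $G$ or $G(d)$, the stabilizer of level $n$ is $H_n$. The section of $g$ at $v$ is $g_v$ and the label of $g$ at $v$ is $g_{(v)} \in \F_2$, so that
\[
 (gh)_v = g_{h(v)}h_v, \qquad (gh)_{(v)} = g_{(h(v))}+h_{(v)}.
\]
The sum of the labels on level $i$ is a homomorphism $\alpha_i \colon G \to \F_2$. We write $\delta_v(g)$ for the automorphism with section $g$ at $v$ and zero labels outside $vX^*$. A subgroup is \emph{self-similar} if it contains the sections of its elements.

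For a vector-valued function $f$ on $X^*$, set $Tf(v)=f(v0)+f(v1)$. Note that $T(f \circ g)=(Tf)\circ g$, for $g \in G$. We denote by $\mathcal{D}_r$ the space of functions $X^* \to \F_2$ that depend, on each level $n$, only on the first $\max(n-r,0)$ letters.

\begin{definition}
Let $\rho$ be an automorphism of a finite-dimensional space $B$. A \emph{flow} is a function $\mu \colon X^* \to B$ with $T\mu = \rho\mu$. A \emph{measure} is a function $\mu \colon X^* \to B$ with $T\mu=\mu$. A \emph{point flow}, respectively a \emph{point mass}, is a flow, respectively a measure, supported on the vertices of a single ray.
\end{definition}

A flow that vanishes on some level vanishes on all earlier levels. Our use of the pair $(B,\rho)$ is modeled on~\cite{sunic:hausdorff}, with point flows in the role of directed generators.

We use two standard facts. First, if a finite $p$-group acts on a finite-dimensional space over $\F_p$, then every nonzero submodule or quotient has a nonzero fixed vector, and every proper submodule is annihilated by a nonzero invariant functional. Second, a pro-2 group $H$ is topologically finitely generated if and only if its Frattini subgroup $\Phi(H)$, the intersection of the kernels of the continuous homomorphisms $H \to \F_2$, is open. In particular, $H$ is topologically finitely generated if it has a descending chain of open normal subgroups $A_n$, with trivial intersection, such that
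\begin{equation}\label{e:frattini}
 A_n \leq \Phi(H)A_{n+1}, \quad \text{for all large } n.
\end{equation}
As in the criterion of~\cite[Theorem~3]{bondarenko-s}, we will verify this by exhibiting commutators.

\subsection{Layers of finitely constrained groups}

For $P \leq G(d)$, the group $G_P$ consists of the automorphisms all of whose sections induce elements of $P$. The pattern group $P$ is \emph{essential} if the first level sections of its elements lie in the image of $P$ in $G(d-1)$. Equivalently, $G_P$ induces all of $P$.

For $H \leq G$, the \emph{layer} $L_n(H) \leq \F_2^{X^n}$ is the space of labelings of level $n$ by the elements of $H_n$, and $m_n(H)$ is its dimension. If $H$ is self-similar, then $L_{n+1}(H) \leq L_n(H) \oplus L_n(H)$. If $H$ is closed, then, by~\cite[Theorem~2.4]{barnea-s},
\[
 \dimh(H) = \liminf_{n \to \infty} \frac{m_0(H)+\dots+m_{n-1}(H)}{2^n-1}.
\]
The next lemma is well known (compare~\cite{bondarenko-s,penland-s:maximal,sunic:hausdorff}).

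\begin{lemma}\label{l:layers}
A closed self-similar group $H$ is defined by patterns of size $d$ if and only if $m_{n+1}(H)=2m_n(H)$, for all $n \geq d-1$. In that case $\delta_v(H_{d-1}) \leq H$, for all $v$, and $\dimh(H)=m_{d-1}(H)/2^{d-1}$. If this dimension is positive, then $H$ is transitive on $X^\omega$.
\end{lemma}

\begin{proof}
If $H=G_P$ and $h \in H_{d-1}$, then each pattern of $\delta_v(h)$ is trivial or is a pattern of $h$. Hence $\delta_v(h) \in H$, and the dimensions of the layers double from level $d-1$ on. Conversely, assume that they double and let $P$ be the image of $H$ in $G(d)$. Then $H \leq G_P$, and the two groups have the same layers up to level $d-1$, hence on all levels. Since $H$ is closed, $H=G_P$.

The dimension formula is immediate. If $m_{d-1}(H)>0$, then all layers are nonzero. By induction $H$ is transitive on each level, and by compactness on $X^\omega$.
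\end{proof}

We often define a subgroup by constraining the values of a homomorphism on sections. Let $Y$ be a finite-dimensional space. Call a closed subspace $\mathcal{S}$ of $Y^{X^*}$ \emph{admissible} if it is invariant under $f \mapsto f \circ g$, for $g \in G$, and under the shifts $f \mapsto f(x\,\cdot)$, for $x \in X$. Let $\sigma_n(\mathcal{S})$ be the dimension of the space of restrictions to level $n$ of those functions in $\mathcal{S}$ that vanish on all earlier levels.

\begin{lemma}\label{l:prescribe}
Let $\Gamma$ be defined by patterns of size $l+1$, and let $\chi \colon \Gamma \to Y$ be a homomorphism with $\chi(\Gamma_l)=Y$ and $\chi(\Gamma_{l+1})=0$. Set $\chi_g(v)=\chi(g_v)$.
\begin{enumerate}
\item If $g \in \Gamma$, $f \in Y^{X^*}$, and $\chi_g=f$ on the levels less than $n$, then $\chi_{g'}=f$ for some $g' \in g\Gamma_{l+n}$.

\item If $\mathcal{S}$ is admissible, then $H=\{ g \in \Gamma \mid \chi_g \in \mathcal{S} \}$ is a closed self-similar group and, for $n \geq 0$,
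\[
 m_{l+n}(H) = 2^n\bigl(m_l(\Gamma)-\dim Y\bigr)+\sigma_n(\mathcal{S}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives
\begin{equation}\label{e:cocycle}
 \chi_{gh} = \chi_g \circ h + \chi_h,
\end{equation}
so $H$ is a group, and it is clearly closed and self-similar. For $h \in \Gamma_{l+n}$, the function $\chi_h$ vanishes on the levels less than $n$, and its restriction to level $n$ defines a linear map $L_{l+n}(\Gamma) \to Y^{X^n}$. This map is onto, because $\delta_v(\Gamma_l) \leq \Gamma$. Thus right multiplication by an element of $\Gamma_{l+n}$ corrects $\chi_g$ on level $n$ without changing it on earlier levels. Repeating this and passing to the limit proves (i). By (i), the layer $L_{l+n}(H)$ is the full preimage of the space of dimension $\sigma_n(\mathcal{S})$ under the above map, which proves (ii).
\end{proof}


\section{A binary digit can always be appended}\label{s:append}

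\begin{proof}[Proof of Theorem~\ref{t:append}]
The only infinite group of depth 1 is $G$, which is not topologically finitely generated because the $\alpha_i$ are independent. Hence $d \geq 2$. Let $P$ be the image of $H$ in $G(d)$, and regard
\[
 L=L_{d-1}(H) \qquad \text{and} \qquad E=L_{d-2}(H) \oplus L_{d-2}(H)
\]
as subgroups of the stabilizer of level $d-1$ in $G(d)$. Both are normalized by $P$, and $L=P_{d-1}$. Since the depth is exactly $d$, Lemma~\ref{l:layers} shows that $L \neq E$. A nonzero fixed vector in $E/L$ gives a subgroup $L'$, normalized by $P$, with $L \leq L' \leq E$ and $[L':L]=2$.

The group $P'=PL'$ contains $P$ with index 2. It is essential, since the first level sections of the elements of both $P$ and $E$ lie in the image of $P$ in $G(d-1)$. Let $\Gamma=G_{P'}$ and let $\chi$ be the composition $\Gamma \to P' \to P'/P=\F_2$. Lemma~\ref{l:prescribe} applies with $l=d-1$ and $m_{d-1}(\Gamma)=k+1$, and $H=\{ g \in \Gamma \mid \chi_g=0\}$.

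Let $\mathcal{S}$ be the space of constant functions if $\varepsilon=0$, and the space of $\F_2$-valued measures if $\varepsilon=1$. Then $\sigma_0(\mathcal{S})=1$ and $\sigma_n(\mathcal{S})=2^{n-1}\varepsilon$, for $n \geq 1$. The group $K=\{ g \in \Gamma \mid \chi_g \in \mathcal{S}\}$ therefore satisfies
\[
 m_{d-1}(K)=k+1, \qquad m_{d+n}(K)=2^n(2k+\varepsilon), \quad \text{for } n \geq 0.
\]
Since $2k+\varepsilon<2(k+1)$, it has depth $d+1$ and dimension $(2k+\varepsilon)/2^d$.

If $\varepsilon=0$, then $[K:H]=2$ and we are done. If $\varepsilon=1$, use Lemma~\ref{l:prescribe}(i) to choose $t \in K$ such that $\chi_t$ is the nonzero point mass at $0^\omega$. Let $J$ be the closed subgroup generated by $H$ and $t$. For $g \in J$ and $h \in H$, equation~\eqref{e:cocycle} gives
\[
 \chi_{thg} = \chi_t \circ hg + \chi_g.
\]
As $H$ is transitive on $X^\omega$, the first summand can be the point mass at any ray. Hence the compact set $\{\chi_g \mid g \in J\}$ contains all finite sums of point masses, and so it contains all measures. Given $g' \in K$, choose $g \in J$ with $\chi_g=\chi_{g'}$. Then $g'g^{-1} \in H$, by~\eqref{e:cocycle}. Thus $K=J$ is topologically finitely generated.
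\end{proof}

\begin{definition}
The \emph{word} of an infinite, finitely constrained group of depth $d \geq 2$ and dimension $k/2^{d-1}$ is the binary expansion of $k$, written with exactly $d-1$ digits. A word is \emph{realizable} if it is the word of a topologically finitely generated group.
\end{definition}

For instance, $101$ is realizable, since the closure of the first Grigorchuk group is defined by patterns of size 4 and has dimension $5/8$~\cite{grigorchuk:jibg,grigorchuk:unsolved}. By Theorem~\ref{t:append}, a word with a realizable prefix is realizable.


\section{Flows realize words with at most two blocks of ones}\label{s:radial}

In this section we establish the following result. For $r=0$, the words $1^j0$ and $1101$ are among the known cases mentioned in the introduction.

\begin{proposition}\label{p:radial}
For $r \geq 0$ and $j \geq 3$, the words
\[
 0^r1^j0, \quad 0^r1011, \quad 0^r10011, \quad 0^r1101, \quad 0^r11001, \quad 0^r110001
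\]
are realizable.
\end{proposition}

\subsection{The groups and their dimension}

Fix $r \geq 0$ and $e \geq 1$, and let $s=r+e$. Fix $(B,\rho)$ and linearly independent functionals $a,c \in B^*$ such that the functionals $a\rho^i$ and $c\rho^i$, $i \geq 0$, span $B^*$. Let $j$ be the dimension of the span of the $a\rho^i$, and let $q=\dim B-j$.

Attach a path of $s$ new vertices above the root. They are fixed by $G$, and now each $v \in X^*$ has an ancestor $v^{(i)}$ at distance $i$, for $0 \leq i \leq s$. Let $F$ be the set of $B$-valued functions on the extended tree that restrict to flows on $X^*$. For $\mu \in F$, define $\hat\mu \in G$ by
\[
 \hat\mu_{(v)} = a\mu(v^{(r)}) + c\mu(v^{(s)}).
\]
By the chain rule, the function $\mu \circ \hat\nu+\nu$ defines the automorphism $\hat\mu\hat\nu$. Hence the product $\mu\nu=\mu \circ \hat\nu+\nu$ makes $F$ a pro-2 group, and $\mu \mapsto \hat\mu$ is a continuous homomorphism. Let $H$ be its image. The section $\mu_v \in F$ is the restriction of $\mu$ to $vX^*$ and to the $s$ nearest ancestors of $v$. It defines the automorphism $(\hat\mu)_v$, so $H$ is self-similar, and $(\mu\nu)_v=\mu_{\hat\nu(v)}\nu_v$.

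\begin{lemma}\label{l:radial-word}
The group $H$ is finitely constrained and its word is $0^r1^j0^e1^q$.
\end{lemma}

\begin{proof}
For $w \in X^r$, the label of $\hat\mu$ at $uw$ is $y(u)=a\mu(u)+c\mu(u^{(e)})$. The labels on each level less than $r$ are constant, and these constants can be changed at will, without changing $y$, through the values of $\mu$ at the $r$ highest new vertices. Thus $m_{r+n}(H)=\sigma_n(\mathcal{S})$, where $\mathcal{S}$ is the space of the functions $y$ so obtained.

As a module over $\F_2[\rho]$, the space $B^*$ has generators $a,c$ and defining relations $af_1(\rho)=0$ and $cf_2(\rho)=af_3(\rho)$, where $\deg f_1=j$ and $\deg f_2=q$. Since $\rho$ is invertible, $f_1(0)=1$, and we may take $\deg f_3 \leq j$ and $f_3(0)=0$. The flows correspond bijectively to the pairs $(y_0,z)=(a\mu,c\mu)$ with $f_1(T)y_0=0$ and $f_2(T)z=f_3(T)y_0$. The function $y+y_0$ is annihilated by $T$, so it equals $f_1(T)y$. Therefore $y \in \mathcal{S}$ if and only if
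\[
 f_1(T)y \in \mathcal{D}_e \qquad \text{and} \qquad f_2(T)z=f_3(T)y, \quad \text{where } z(u)=(f_1(T)y)(u0^e).
\]
For the converse, take $y_0=y+f_1(T)y$.

Let $N=j+e+q$, and solve these equations level by level. Given $y$ on the earlier levels, the first condition prescribes, when $n \geq j$, the sums $T^jy(u)$, $u \in X^{n-j}$, up to an arbitrary function of $u^{(e)}$. For $n \geq j+e$ this function is $z$ on level $n-j-e$. The second condition prescribes, when $n \geq N$, the sums $T^qz(u)$, $u \in X^{n-N}$. Thus every partial solution extends, and
\[
 \sigma_n(\mathcal{S}) = 2^n-2^{n-j}+2^{n-j-e}-2^{n-N}, \quad \text{for } n \geq N.
\]
For $n=N-1$ the second condition is absent and $\sigma_n(\mathcal{S})$ is strictly larger than this expression. The claim follows from Lemma~\ref{l:layers}.
\end{proof}

\subsection{Finite generation}

\begin{lemma}\label{l:radial-fg}
If the plane $\Pi=\langle a,c \rangle$ is not invariant under $\rho^e$, and $a\rho^e \neq c$, then $F$, and hence $H$, is topologically finitely generated.
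\end{lemma}

\begin{proof}
Let $\pi \colon F \to B^{s+1}$ be the surjective homomorphism $\mu \mapsto (\mu(\emptyset^{(i)}))_{i=0}^s$ and let $K$ be its kernel. For $t \in B$ and $\bb=(b_0,\dots,b_s)$, set
\[
 \iota t=(t,0,\dots,0), \qquad S\bb=(0,b_0,\dots,b_{s-1}), \qquad \alpha(\bb)=a(b_r)+c(b_s).
\]
If $\pi(\mu)=\bb$, then the root label of $\hat\mu$ is $\alpha(\bb)$, and
\[
 \pi(\mu_0)=\iota t+S\bb, \qquad \pi(\mu_1)=\iota(t+\rho b_0)+S\bb,
\]
where $t=\mu(0)$ can be any vector. For $\theta \in K$, let $\delta_v(\theta) \in K$ be the function that has section $\theta$ at $v$ and vanishes outside $vX^*$. For $\lambda \in F$ we have
\[
 \lambda^{-1}\delta_{\hat\lambda(v)}(\theta)\lambda = \delta_v(\lambda_v^{-1}\theta\lambda_v).
\]
Here $\lambda_v \in F$ and $\hat\lambda(v) \in X^{|v|}$ can be prescribed arbitrarily. Indeed, for $|v|=1$ any section extends to an element of $F$, and the root label can be adjusted through the value at $\emptyset^{(s)}$. The general case follows by induction.

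Let $\phi \colon F \to \F_2$ be a continuous homomorphism. We have just seen that $\phi \circ \delta_v \colon K \to \F_2$ depends only on $n=|v|$ and is invariant under conjugation by $F$. Therefore
\[
 \beta_n(\pi(\mu),\pi(\nu)) = \phi\bigl(\delta_v([\mu,\nu])\bigr)
\]
defines an alternating bilinear form on $B^{s+1}$. By continuity, $\beta_n=0$ for large $n$. We claim that $\beta_n=0$ for all $n>r+2e$.

If $\hat\mu$ and $\hat\nu$ fix level 1, then $[\mu,\nu]=\delta_0([\mu_0,\nu_0])\,\delta_1([\mu_1,\nu_1])$. Taking $\mu(0)=t$ and $\nu(0)=0$ we obtain, for $\bb,\bb' \in \ker\alpha$,
\[
 \beta_n(\bb,\bb') = \beta_{n+1}(\iota t+S\bb,\,S\bb') + \beta_{n+1}\bigl(\iota(t+\rho b_0)+S\bb,\,\iota\rho b_0'+S\bb'\bigr).
\]
The case $\bb=0$ shows that $\beta_{n+1}$ vanishes on $\iota B$, since $b_0'$ is arbitrary. The case $t=0$ then shows that the alternating form
\[
 \beta_n(\bb,\bb')+\beta_{n+1}(\iota\rho b_0,S\bb')+\beta_{n+1}(\iota\rho b_0',S\bb)
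\]
vanishes on $\ker\alpha$, so it is the exterior product of $\alpha$ and another functional. This form also vanishes on the subspace $b_0=0$, because the elements of $F$ that are zero on $X^*$ commute. Since $\alpha$ is nonzero on that subspace, the other functional can be chosen to vanish on it. Hence there is $\eta_n \in B^*$ such that, for all $\bb$ and $\bb'$,
\begin{equation}\label{e:recursion}
\begin{split}
 \beta_n(\bb,\bb') = {} & \beta_{n+1}(\iota\rho b_0,S\bb')+\beta_{n+1}(\iota\rho b_0',S\bb) \\
 & +\eta_n(b_0)\alpha(\bb')+\eta_n(b_0')\alpha(\bb),
\end{split}
\end{equation}
and $\eta_n=0$ for large $n$. When $b_0'=0$, iteration of~\eqref{e:recursion} gives
\[
 \beta_n(\iota t,\bb')=\sum_{i \geq 0}\eta_{n+i}(\rho^it)\,\alpha(S^i\bb').
\]
Now apply~\eqref{e:recursion} to two vectors in $\iota B$ and substitute this formula. With $\zeta_n=\eta_{n+r}\rho^r$, the result is
\begin{equation}\label{e:wedge}
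 \zeta_n \wedge a = \zeta_{n+e}\rho^e \wedge c, \quad \text{for } n \geq 1.
\end{equation}
Multiplying by $c$ and by $a$ shows that $\zeta_n$ and $\zeta_{n+e}\rho^e$ lie in $\Pi$. Thus, for $n>e$, the functional $\zeta_n$ lies in $\Lambda=\Pi \cap \Pi\rho^{-e}$, which has dimension at most 1. Suppose that the largest $N$ with $\zeta_N \neq 0$ exceeds $2e$. For $n=N$, equation~\eqref{e:wedge} gives $\zeta_N=a$, so $\Lambda=\langle a \rangle$. For $n=N-e$ it then gives $a\rho^e \wedge c=0$, contrary to our assumption. Hence $\eta_n=0$ for $n>r+2e$, and the claim follows from~\eqref{e:recursion} by downward induction.

Since $\phi$ was arbitrary, $\Phi(F)$ contains all $\delta_v([\mu,\nu])$ with $|v|>r+2e$. If $\nu$ is zero on $X^*$ and $\hat\nu$ has root label 1, then $[\mu,\nu]$ takes the value $\mu(0)+\mu(1)$, which is arbitrary, at both vertices of level 1. So~\eqref{e:frattini} holds for the subgroups $A_n$ of the elements of $K$ that vanish on level $n$.
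\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:radial}]
Apply Lemmas~\ref{l:radial-word} and~\ref{l:radial-fg} to the modules $B^*$ with the following defining relations. In each case $a\rho^e \neq c$, and the last column shows that $\Pi$ is not invariant under $\rho^e$.
\[
\begin{array}{llll}
 \text{word} & e & \text{relations} & \text{not in } \Pi \\ \hline
 0^r1^j0 & 1 & a\rho^j=a, \quad c=a\rho^2 & a\rho^e \\
 0^r10^e11 & 1,2 & a\rho=a, \quad c\rho^2=c\rho+c & c\rho^e \\
 0^r110^e1 & 1,3 & a\rho^2=a, \quad c\rho=c+a & a\rho^e \\
 0^r110^e1 & 2 & a\rho^2=a, \quad c\rho=c+a & c\rho^e
\end{array}
\]
These are all the words in the statement.
\end{proof}


\section{Convolutions realize small numerators}\label{s:delay}

Lemma~\ref{l:radial-fg} applies only when $\dim B \geq 3$, that is, to words with at least three ones. To go further, we let a label depend on more than the ancestors of its vertex.

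\begin{proposition}\label{p:delay}
For $r \geq 1$, the words
\[
 0^r0110, \quad 0^r0111, \quad 0^r1000, \quad 0^r1001, \quad 0^r1010, \quad 0^r1100
\]
are realizable.
\end{proposition}

\subsection{The groups and their dimension}

Fix $r \geq 1$. For each $k \in \{6,7,8,9,10,12\}$, Table~\ref{t:data} gives a basis of a space $B^*$, the permutation by which an automorphism $\rho$ of $B$ acts on this basis, and a function $\xi \colon X^2 \to B^*$, written as a polynomial in the letters $x_0,x_1$. Note that $\rho^2=1$. The dual basis of $B$ is $a^*,b^*,\dots$.

\begin{table}[!ht]
\[
\begin{array}{cllll}
 k & \text{basis} & \rho & \xi & \text{basis of } W_0 \\ \hline
 6 & a,b & (a\ b) & x_1a+b & \xi,\ a \\
 7 & a,b & (a\ b) & x_1a+x_0b & \xi,\ a,\ b \\
 8 & a,b,c & (a\ b) & x_1a+x_0c & \xi,\ a,\ c \\
 9 & a,b,c,c' & (a\ b)(c\ c') & x_1a+x_0c & \xi,\ a,\ c \\
 10 & a,b & 1 & x_0x_1a+x_0b & \xi,\ x_1a+b,\ x_0a,\ a \\
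 12 & a,b & (a\ b) & x_0x_1a+x_0b & \xi,\ x_1a+b,\ x_0a,\ a
\end{array}
\]
\caption{The data for Proposition~\ref{p:delay}}\label{t:data}
\end{table}

Let $F$ be the set of pairs $(g,\mu)$, where the labeling of $g \in G$ lies in $\mathcal{D}_r$, $\mu$ is a $B$-valued measure, and
\begin{equation}\label{e:convolution}
 g_{(uvw)} = \sum_{x \in X^2} \xi(x+v)\rho^{|u|}\mu(ux), \quad \text{for } u \in X^*,\ v \in X^2,\ w \in X^r.
\end{equation}
Since $r \geq 1$, every section of such a $g$ acts on $X^2=\F_2^2$ as a translation, and hence preserves the sums $x+v$. It follows from the chain rule that $F$ is a pro-2 group under $(g,\mu)(h,\nu)=(gh,\mu \circ h+\nu)$. Its projection $H$ to $G$ is closed. It is self-similar, because $(g_x,\rho\mu(x\,\cdot)) \in F$ whenever $(g,\mu) \in F$ and $x \in X$. For each measure $\mu$ there is a unique $\hat\mu \in G_{r+2}$ with $(\hat\mu,\mu) \in F$.

\begin{lemma}\label{l:delay-word}
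The group $H$ is finitely constrained, of depth $r+5$ and dimension $k/2^{r+4}$.
\end{lemma}

\begin{proof}
A polynomial $f$ in $x_0,\dots,x_{n-1}$ with coefficients in $B^*$, regarded as a function on $X^\omega$, defines the functional $\mu \mapsto \sum_{y \in X^n} f(y)\mu(y)$ on measures. Let $W_i$ be the space of functions spanned by the right-hand sides of~\eqref{e:convolution} with $|u| \leq i$. Then
\[
 m_{r+2+i}(H)=\dim W_i-\dim W_{i-1}, \quad \text{for } i \geq 1.
\]
The space $W_0$ is spanned by the translates of $\xi$ and is listed in Table~\ref{t:data}. Further, $W_{i+1}=W_0+\Sigma W_i$, where $\Sigma W$ is the span of the functions $f(x_1,x_2,\dots)\rho$ and $x_0f(x_1,x_2,\dots)\rho$, for $f \in W$. Note that $\dim \Sigma W=2\dim W$.

The subspace $U$ of the functions in $\Sigma W_0$ that do not involve $x_2$ is obtained by applying $\Sigma$ to the functions in $W_0$ that do not involve $x_1$. We find
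\[
\begin{array}{cll}
 k & \text{basis of } U & \text{basis of } W_0 \cap \Sigma W_0 = W_0 \cap U \\ \hline
 6 & b,\ x_0b & \text{empty} \\
 7 & b,\ x_0b,\ a,\ x_0a & a,\ b \\
 8 & b,\ x_0b,\ c,\ x_0c & c \\
 9 & b,\ x_0b,\ c',\ x_0c' & \text{empty} \\
 10 & a,\ x_0a,\ x_1a,\ x_0x_1a & a,\ x_0a \\
 12 & b,\ x_0b,\ x_1b,\ x_0x_1b & \text{empty}
\end{array}
\]
so that $\dim W_1=3\dim W_0-\dim(W_0 \cap U)=k$ in each case.

If $k \neq 10$, then $W_1$ contains $a$ and $x_0b$, as well as $c\rho$ when $k=8,9$. If $k=10$, it contains $x_0a$ and $b$. In all cases it follows that $\xi \in \Sigma W_1$, and hence $W_0 \leq \Sigma W_1$, because $\Sigma W_1$ is invariant under translations. Therefore $W_{i+1}=\Sigma W_i$, for $i \geq 1$. We obtain $m_{r+4+i}(H)=2^ik$, for $i \geq 0$, while $m_{r+3}(H)=k-\dim W_0>k/2$. Lemma~\ref{l:layers} completes the proof.
\end{proof}

\subsection{Finite generation}

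\begin{proof}[Proof of Proposition~\ref{p:delay}]
It remains to show that $F$ is topologically finitely generated. Let $i \geq 2$ and $n=i+r+2$, and let $A_n$ consist of the pairs $(g,\mu) \in F$ with $g \in G_n$ and $\mu=0$ on level $n$. For such a pair, $g \in G_{n+1}$ by~\eqref{e:convolution}. The map $(g,\mu) \mapsto (\mu(y1))_{y \in X^n}$ identifies $A_n/A_{n+1}$ with $B^{X^n}$, and conjugation by $F$ permutes the coordinates transitively. Every invariant functional on this module factors through
\[
 \Theta(\mu)=\sum_{y \in X^n}\mu(y1).
\]
To prove~\eqref{e:frattini} it therefore suffices to show that the values of $\Theta$ on the commutators that lie in $A_n$ span $B$.

Call a pair of measures $\mu,\nu$ \emph{compatible} if $\mu \circ \hat\nu=\mu$ and $\nu \circ \hat\mu=\nu$ on level $n$. In that case
\[
 \Theta(\mu \circ \hat\nu+\nu)=\Theta(\mu)+\Theta(\nu)+\sum_{y \in X^n}\hat\nu_{(y)}\mu(y).
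\]
The measure of the commutator $(\hat\mu,\mu)(\hat\nu,\nu)(\hat\mu,\mu)^{-1}(\hat\nu,\nu)^{-1}$ is obtained from $(\mu \circ \hat\nu+\nu)+(\nu \circ \hat\mu+\mu)$ by composing with an automorphism. It vanishes on level $n$, so the commutator lies in $A_n$, and the value of $\Theta$ on it is $\sum_y (\hat\mu_{(y)}\nu(y)+\hat\nu_{(y)}\mu(y))$. By~\eqref{e:convolution}, this value equals
\[
 \Omega(\mu,\nu)=\sum_{u \in X^i}\ \sum_{x,v \in X^2} \Bigl( \bigl(\xi(x+v)\rho^i\mu(ux)\bigr)\,\nu(uv)+\bigl(\xi(x+v)\rho^i\nu(uv)\bigr)\,\mu(ux) \Bigr).
\]

\textbf{The cases $k \geq 8$.} Here $\xi(00)=0$. Let $v=v_0v_1 \in X^2$, and let $\beta,\beta' \in B$ be annihilated by $\xi(0v_0)\rho$. Let $\mu$ be the point mass $\rho^i\beta$ at $0^\omega$ and $\nu$ the point mass $\rho^i\beta'$ at $0^iv0^\omega$. By~\eqref{e:convolution}, each of $\hat\mu$ and $\hat\nu$ has zero labels, on the levels less than $n$, along the ray that supports the other measure. So the pair is compatible, and
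\[
 \rho^i\,\Omega(\mu,\nu)=(\xi(v)\beta)\,\beta'+(\xi(v)\beta')\,\beta.
\]
For $k=10,12$, the choices $v=10$ and $v=11$ put no restriction on $\beta,\beta'$ and yield all vectors in $\ker b$ and in $\ker(a+b)$. For $k=8,9$, the choice $v=01$ yields $\ker a$, and the choice $v=10$, $\beta=c^*$, $\beta'=a^*$ yields $a^*$. In each case the values span $B$.

\textbf{The cases $k=6,7$.} Two measures annihilated by $W_{i-1}$ are compatible, since then $\hat\mu,\hat\nu \in G_n$. First let $i=2$. Write $[y]$ for the unit point mass at $y0^\omega$, and set
\begin{align*}
 \nu &= ([0000]+[0100])\,b^*, \qquad \mu = ([0000]+[0001])\,a^*, \\
 \mu' &=
 \begin{cases}
 ([0000]+[1000])\,a^*+([0000]+[0010]+[1000]+[1010])\,b^*, & k=6, \\
 ([0000]+[0010])\,a^*, & k=7.
 \end{cases}
\end{align*}
The space $W_1$ has the basis
\[
\begin{array}{ll}
 x_1a+b,\ \ a,\ \ b,\ \ x_0b,\ \ x_2b+a,\ \ x_0(x_2b+a), & \text{for } k=6, \\
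 x_1a+x_0b,\ \ a,\ \ b,\ \ x_0a,\ \ x_0b,\ \ x_2b+x_1a,\ \ x_0(x_2b+x_1a), & \text{for } k=7,
\end{array}
\]
and it annihilates $\nu$, $\mu$, and $\mu'$. Only the terms with $u=v=00$ contribute to $\Omega$. Since $\xi(00)+\xi(01)=a$, we get $\Omega(\mu,\nu)=b^*$. Since $\xi(00)=b$ for $k=6$, and $\xi(00)+\xi(10)=b$ for $k=7$, we get $\Omega(\mu',\nu)=a^*$.

For $i>2$, move the three measures to the subtree at $0^{i-2}$ and apply $\rho^i$ to their values. The new measures are annihilated by $W_{i-1}=\Sigma^{i-2}W_1$ and give the values $\rho^ib^*$ and $\rho^ia^*$, which span $B$.
\end{proof}


\section{Two homomorphisms realize the dimensions $1/2$ and $3/4$}\label{s:half}

The construction in Section~\ref{s:delay} needs $r \geq 1$, and it yields dimensions at most $3/8$. Four more words are required.

\begin{proposition}\label{p:half}
The words $01111$, $1000$, $10010$, and $110000$ are realizable.
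\end{proposition}

\subsection{The groups and their dimension}

Fix $j \in \{1,2\}$ and let $l=2j+1$. Let $\Gamma$ be the group of all $g \in G$ for which the function $v \mapsto \alpha_j(g_v)$ lies in $\mathcal{D}_{j+1}$. By Lemma~\ref{l:prescribe}, applied to $\alpha_j \colon G \to \F_2$, and Lemma~\ref{l:layers}, the group $\Gamma$ is defined by patterns of size $l+1$, and $m_l(\Gamma)=2^{j+1}(2^j-1)+1$. This number is $5$ for $j=1$ and $25$ for $j=2$.

For $g \in G$, let $\psi(g)=\alpha_{j-1}(g_1)$. The chain rule gives
\begin{equation}\label{e:psi}
 \psi(gh)=\psi(g)+\psi(h)+\alpha_j(g)\alpha_0(h).
\end{equation}
For $g \in \Gamma$, let $\kappa(g)$ be the common value of $\alpha_j(g_v)$, $v \in X^{j+1}$, and let
\[
 \lambda(g)=\sum_{v \in X^{j+1}}\psi(g_v).
\]
Then $\kappa$ is a homomorphism. So is $\lambda$, because the extra terms in~\eqref{e:psi} add up to $\kappa(g)\alpha_{j+1}(h)$, and $\alpha_{j+1}(h)=\alpha_j(h_0)+\alpha_j(h_1)=0$, for $h \in \Gamma$. Set $\chi=(\kappa,\lambda)$.

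Given functions $y,z \colon X^* \to \F_2$, define $\gamma(y,z) \in G_l$ as follows. For each $u \in X^*$, put the label $y(u)$ at all vertices in $uX^{j+1}10^{j-1}$, and add $z(u)$ to the labels at the two vertices in $uw_uX0^{j-1}$, where
\[
 w_u=1^{j+1}, \text{ if } |u| \leq 1, \qquad w_u=010^{j-1}, \text{ if } |u| \geq 2.
\]
All other labels are zero. Then $\gamma(y,z) \in \Gamma$ and $\chi_{\gamma(y,z)}=(y,z)$. In particular, $\chi$ satisfies the hypotheses of Lemma~\ref{l:prescribe}.

Let $\mathcal{S}$ be the space of pairs $(y,z)$ that satisfy $T^2y=Ty+y$ and one of the conditions in the following table, and let $H=\{ g \in \Gamma \mid \chi_g \in \mathcal{S}\}$. The equation for $y$ imposes $2^{n-2}$ independent conditions on each level $n \geq 2$. This gives the numbers $\sigma_n(\mathcal{S})$, and Lemmas~\ref{l:layers} and~\ref{l:prescribe} give the last two columns. Each sequence continues by doubling.
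\[
\begin{array}{cllll}
 j & \text{condition} & \sigma_0,\sigma_1,\dots & m_l(H),m_{l+1}(H),\dots & \text{word of } H \\ \hline
 1 & z=0 & 1,2,3,\dots & 4,8,15,\dots & 01111 \\
 1 & z=Ty & 2,2,\dots & 5,8,\dots & 1000 \\
 1 & T^2z=Tz+z & 2,4,6,\dots & 5,10,18,\dots & 10010 \\
 2 & z=Ty & 2,2,\dots & 25,48,\dots & 110000
\end{array}
\]
The map $(y,z) \mapsto (y,Ty)$ identifies $\mathcal{S}$ with the space of flows for $B=\F_2^2$ and $\rho(s,t)=(t,s+t)$. In the third row we use $(y,Ty,z,Tz)$ and two copies of this pair $(B,\rho)$ instead. We write $\mu_g$ for the flow of $g \in H$, so that $\mu_{gh}=\mu_g \circ h+\mu_h$.

Let $Z=\{ g \in \Gamma \mid \chi_g=0\} \leq H$. For $n \geq l$, the layer $L_n(Z)$ is the direct sum, indexed by $X^{n-l}$, of copies of the kernel $L$ of $\chi$ on $L_l(\Gamma)$. Let $\Psi_n$ be the sum of the labels on the set $X^{n-l}1X^j1X^{j-1} \subseteq X^n$.

\subsection{Finite generation}

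\begin{lemma}\label{l:invariant}
For $n \geq l$, a nonzero $H$-invariant functional on $L_n(Z)$ is equal to $\Psi_n$.
\end{lemma}

\begin{proof}
We first show that, for $x \in X$, every $g \in H$ is the section at $x$ of an element of $H_1$. Let $\varepsilon$ be the common value of $\alpha_j(g_v)$, $v \in X^j$. Place $\mu_g$ on $xX^*$ and extend it to a flow on $X^*$ whose pair $(y,z)$ has $y(\emptyset)=\varepsilon$. Add $z(\emptyset)$ to the labels of $g$ at the two vertices in $0^jX0^{j-1}$. The result is still in $\Gamma$. By Lemma~\ref{l:prescribe}(i) we can multiply it by an element of $\Gamma_l$ to obtain $g'$ such that $\chi_{g'}$ is the shift of $(y,z)$ by the letter different from $x$. The element $h \in G_1$ with sections $g$ at $x$ and $g'$ at the other letter lies in $\Gamma$, and $\chi(h)=(\varepsilon,z(\emptyset))$. Hence $\chi_h=(y,z)$ and $h \in H$.

By induction, the stabilizer in $H$ of any vertex has all of $H$ as its group of sections. Moreover, $H$ and $\Gamma$ induce the same group on $X^l$, by Lemma~\ref{l:prescribe}(i). Thus an $H$-invariant functional restricts to a $\Gamma$-invariant functional on each copy of $L$. Since $H$ permutes the copies transitively, it suffices to prove that a nonzero $\Gamma$-invariant functional $\theta$ on $L$ equals $\Psi_l$.

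For $f \in L$ and $v \in X^{j+1}$, let $\bar f(v)$ be the sum of $f$ over $v1X^{j-1}$. The map $f \mapsto \bar f$ sends $L$ onto the space of functions of even weight on $X^{j+1}$. For $j=1$ it is injective. For $j=2$ its kernel is spanned by the indicator functions of the sets $wX$, $w \in X^4$, and $\theta$ vanishes on these. Indeed, if $f \in L$ is the indicator function of $000X1 \cup 100X1$, and $g \in \Gamma$ has nonzero labels exactly at $0000$ and $0010$, then $f+f \circ g$ is the indicator function of $0000X$, and $\Gamma$ is transitive on $X^4$. So $\theta(f)$ depends only on $\bar f$.

The group $\Gamma$ contains all automorphisms whose labels vanish beyond level $j$. They permute transitively the pairs $\{0v,1v'\}$ in $X^{j+1}$, and the indicator functions of these pairs span the functions of even weight. Hence $\theta$ takes the value 1 on all of them, as does $\Psi_l$.
\end{proof}

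\begin{lemma}\label{l:commutator}
For $n \geq l+j+2$, there is $t \in [H,H] \cap Z_n$ with $\Psi_n(t)=1$.
\end{lemma}

\begin{proof}
First let $n=l+j+2$. Along a ray, a nonzero point flow in $\F_2^2$ runs through the values $(0,1),(1,1),(1,0)$ cyclically. Let $g,h \in H$ be the elements $\gamma(y,z)$ with the following flows (in the third row of the table we take $z=0$). The flow $\mu_g$ is the sum of the point flows along $000^\omega$ and $100^\omega$ with value $(0,1)$ on level 1. The flow $\mu_h$ is the sum of the point flows along $000^\omega$ and $010^\omega$ with value $(0,1)$ on level 2. Thus $\mu_g$ vanishes on level 0 and $\mu_h$ on levels 0 and 1, so $g,h \in G_{l+1}$. Let $t=gh(hg)^{-1}$.

Call a vertex \emph{active} if $g$ or $h$ has a nonzero label at it. Each active vertex has a letter 1 somewhere after its second letter. Hence $g$ and $h$ fix the three rays above, $\mu_{gh}=\mu_g+\mu_h=\mu_{hg}$, and $t \in Z$.

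Among the active vertices on the levels less than $n$, none is a proper prefix of another. Indeed, those on level $l+1$ lie in $X11X^*$, and those on the other levels less than $n$ do not. When $j=2$ we must also compare levels $l+2$ and $l+3$. The active vertices on level $l+2$ end in $10$ or $000$, while the parents of those on level $l+3$ end in $1$ or $100$. It follows that $g$ and $h$ commute modulo $G_n$, and $t \in Z_n$.

For $f \in G$ we have $\Psi_n(f)=\sum \psi(f_{u1v})$, the sum being over $u \in X^{j+2}$ and $v \in X^j$. If $f,f' \in \Gamma$ and $f'$ fixes level $j+3$, then~\eqref{e:psi} gives
\[
 \Psi_n(ff')+\Psi_n(f)+\Psi_n(f') = \sum_{u \in X^{j+2}}\kappa(f_u)\,\alpha_j(f'_{u1}) = \sum_{w \in X^2}(T^j\kappa_f)(w)\,\kappa_{f'}(w),
\]
because $\alpha_j(f'_{u1})=\kappa(f'_w)$ for the prefix $w$ of $u$ of length 2. As $l+1 \geq j+3$, this applies to the pairs $(g,h)$, $(h,g)$, and $(t,hg)$. The right-hand side is 0 for $(g,h)$, since $\kappa_h$ vanishes on level 2. It is 1 for $(h,g)$, the only nonzero term being at $w=00$. It is 0 for $(t,hg)$, since $\kappa_t=0$. Therefore $\Psi_n(t)=\Psi_n(gh)+\Psi_n(hg)=1$.

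Finally, $\delta_v(g)$ and $\delta_v(h)$ lie in $H$ for all $v$, because $g,h \in \Gamma_l$ and their flows vanish at the root. The commutators $\delta_v(t)$ serve for all larger $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:half}]
We verify~\eqref{e:frattini}, for $n \geq l+j+2$, with
\[
 A_n=\{ g \in H_n \mid \mu_g=0 \text{ on level } n\}.
\]
The labelings of level $n$ by the elements of $A_n$ form the $H$-module $L_n(Z)$. Those by the elements of $\Phi(H) \cap A_n$ form a submodule, which is all of $L_n(Z)$, by Lemmas~\ref{l:invariant} and~\ref{l:commutator}. Hence $A_n \leq \Phi(H)(A_n \cap H_{n+1})$.

The space $L$ contains the indicator function of $X1X$, if $j=1$, and of $0000X$, if $j=2$. So there are $h \in Z_n$ and vertices $u,u' \in X^n$ with a common prefix of length $n-2$ such that $h_{(u)}=1$ and $h_{(u')}=0$. For $\beta \in B$, take two point flows, one with value $\beta$ at $u$ and the other with value $\beta$ at $u'$. Their sum vanishes on level $n-2$, so the corresponding element $g=\gamma(y,z)$ lies in $H_{n-1+l} \leq H_{n+1}$. The commutator $g^{-1}h^{-1}gh$ lies in $H_{n+1}$, and its flow agrees with $\mu_g+\mu_g \circ h$ on level $n+1$. There it takes the value $\rho\beta$ at the two children of $u$ and vanishes elsewhere. The conjugates of these commutators generate $A_n \cap H_{n+1}$ modulo $A_{n+1}$.
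\end{proof}


\section{The extreme dimensions are excluded for every prime}

\subsection{Groups of $p$-adic automorphisms}\label{s:gap}

In this subsection $X=\F_p$, labels lie in $\F_p$ and act by translations, and $G(d)$ is the group of such automorphisms of the tree of depth $d$. The homomorphisms $\alpha_0,\dots,\alpha_{d-1}$ identify its abelianization with $\F_p^d$. The properties of layers from Section~\ref{s:background}, including Lemma~\ref{l:layers}, hold with $p$ in place of 2 and with the same proofs. We need the following condition, which is valid over any finite alphabet and was also the starting point in~\cite{penland-s:maximal}.

\begin{theorem}[Bondarenko and Samoilovych~{\cite[Proposition~4]{bondarenko-s}}]\label{t:bs}
Let $P$ be an essential pattern group of size $d$. If $G_P$ is topologically finitely generated, then $P_{d-1} \leq [P,P]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
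Let $P$ be the image of $H$ in $G(d)$, so that $H=G_P$ and $|P_{d-1}|=p^k$. Since $H$ is infinite, $k \geq 1$.

Suppose that $k=1$. The open subgroup $H_{d-1}$ is topologically finitely generated. Let $n$ be its minimal number of topological generators. Its subgroup $H_d$ has index $p$ and is the direct product of $p$ copies of the pro-$p$ group $H_{d-1}$, so it needs $pn$ generators. This contradicts Schreier's bound $p(n-1)+1$.

Suppose that $k>p^{d-1}-p$. The inequalities $m_{n+1}(H) \leq p\,m_n(H)$ force $m_n(H)=p^n$, for $n \leq d-2$. Thus $P$ maps onto $G(d-1)$. The space $R=\F_p^X$ is a free module of rank 1 over the group algebra of $P/P_1$, and
\[
 \tau \colon P_1 \to R^{d-1}, \qquad \tau(g)=\bigl(x \mapsto \alpha_i(g_x)\bigr)_{i=0}^{d-2},
\]
is a $P$-equivariant homomorphism. Its first $d-2$ coordinates give the abelianization map of $P_1/P_{d-1} \cong G(d-2)^p$. Hence $\tau(P_1)/\tau(P_{d-1}) \cong R^{d-2}$ is free, and $\tau(P_{d-1})$ is a direct summand of $\tau(P_1)$. This summand is nonzero, since the labelings of level $d-1$ with zero sum under each vertex of level 1 form a space of dimension $p^{d-1}-p<k$.

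Therefore some invariant functional on $\tau(P_1)$ is nonzero on $\tau(P_{d-1})$. Its kernel in $P_1$ is a normal subgroup of $P$ of index $p^2$ that does not contain $P_{d-1}$. Groups of order $p^2$ are abelian, so this contradicts Theorem~\ref{t:bs}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:main-proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textbf{(i) implies (iii).} This is Theorem~\ref{t:gap} for $p=2$.

\textbf{(ii) implies (i).} This holds by the definition of depth.

\textbf{(iii) implies (ii).} Let $w$ be the binary expansion of $k$ with $d-1$ digits. By Theorem~\ref{t:append}, it is enough to find a realizable prefix of $w$. Write $w=0^rw'$, where $w'$ starts with 1. Since $k \geq 6$, the word $w'$ starts with one of
\[
 1000, \quad 1001, \quad 1010, \quad 1011, \quad 110, \quad 111.
\]
If $r \geq 2$, each of these, preceded by $0^r$, is realizable by Propositions~\ref{p:radial} and~\ref{p:delay}.

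If $r=1$, the same is true of the first four. In the other two cases, $w$ starts with $01100$ (Proposition~\ref{p:delay}), with $01101$ or $01110$ (Proposition~\ref{p:radial}), or with $01111$ (Proposition~\ref{p:half}), since it has length at least 5.

Let $r=0$. The word $w$ contains a zero, it has length at least 5, and it is not $11000$. Hence it starts with $101$ (the Grigorchuk group), with one of $1000$, $10010$, $110000$ (Proposition~\ref{p:half}), or with one of $10011$, $110001$, $11001$, $1101$, $1^j0$, where $j \geq 3$ (Proposition~\ref{p:radial}).
\end{proof}

\begin{remark}\label{r:open}
For $d=5$, the results above realize $k=8,10,11,13,14$. In view of the classification for $d \leq 4$ in~\cite{bondarenko-s}, the pairs $(d,k)$ for which condition (i) of Theorem~\ref{t:main} is left undecided are those with $d \geq 5$ and $2 \leq k \leq 5$, together with $(5,6)$, $(5,7)$, $(5,9)$, $(5,12)$, and $(6,24)$.
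\end{remark}


\end{document}
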